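\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cIb}{\overline{\mathcal{I}}_H}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\besq}{\mathtt{BESQ}}
\newcommand{\Gam}{\mathtt{Gamma}}
\newcommand{\pdip}{\mathtt{PDIP}^{(\alpha)}}
\newcommand{\pdrm}{\mathtt{PDRM}}
\newcommand{\ssip}{\mathrm{SSIP}^{(\alpha)}}
\newcommand{\sssp}{\mathrm{SSSP}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
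\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Concat}{\mathop{\raisebox{-2pt}{\huge$\star$}}}

\title{Transition kernels, sharp pseudo-stationarity and reversibility\\ of interval partition evolutions with two-sided immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi and Winkel introduced self-similar interval partition evolutions with an index $\alpha\in(0,1)$ and left and right immigration parameters $\theta_1,\theta_2\ge0$. They found a pseudo-stationary distribution, first for $\max\{\theta_1,\theta_2\}\ge\alpha$ and later in general. We compute the transition kernels for all parameters and all initial states, including the emigration regime $\theta:=\theta_1+\theta_2-\alpha<0$. We deduce that the evolutions extend to Feller processes, that the pseudo-stationary distribution is unique, and that it attracts every initial state, with a worst-case separation distance that we determine exactly. The de-Poissonized evolution is independent of the total mass process, and it is reversible if and only if $\theta_1=\theta_2\in\{0,\alpha\}$. Finally, we prove the conjecture of Forman, Pal, Rizzolo and Winkel that the two-parameter Fleming--Viot process is reversible, in the full range $\theta>-\alpha$.

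\smallskip\noindent
\emph{MSC2020:} 60J25, 60J35, 60J80, 60G18.\\
\emph{Keywords:} interval partition, Poisson--Dirichlet distribution, transition function, separation distance, Fleming--Viot process.
\end{abstract}

\section{Introduction.}

In this paper, we find the semigroup of the three-parameter interval partition evolutions of Shi and Winkel \cite{SW1}, and we use it to study their long-time behaviour and their time reversal. These processes extend the two-parameter family of \cite{IPPAT}. They are ordered relatives of Petrov's diffusions \cite{Petrov,FPRW23}, and the third parameter gives access to the whole Poisson--Dirichlet range $\theta>-\alpha$. The main results of \cite{SW1} are the Hunt property and, under a restriction on the parameters, the existence of a pseudo-stationary distribution. The restriction was removed in \cite{SW2}. Pseudo-stationarity describes the marginal distributions for one special law of the initial shape. We describe them for every initial state. The difficulty of working with semigroups in this model is pointed out in \cite{SW1}, and the kernels of the measure-valued counterpart are recorded as unknown for $\theta<0$ in \cite{FPRW23}.

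Fix $\alpha\in(0,1)$. An \emph{interval partition} $\beta$ of \emph{mass} $\|\beta\|$ is a set of disjoint open subintervals $U$ of $[0,\|\beta\|]$, called \emph{blocks}, whose lengths $|U|$ sum to $\|\beta\|$. Let $G(\beta)$ be the complement of the blocks in $[0,\|\beta\|]$. The space $\cI_H$ of interval partitions carries the Hausdorff distance $d_H$ between the sets $G(\beta)$. We write $\star$ for concatenation and $c\beta$ for scaling. The \emph{shape} of $\beta\ne\emptyset$ is $\bar\beta:=\|\beta\|^{-1}\beta$, an element of the set $\cI_1$ of partitions of unit mass. For $\vartheta\ge0$, let $\pdip(\vartheta)$ be the law of the regenerative $(\alpha,\vartheta)$ interval partition of \cite{GP,PW}, read from right to left. Let $\Lambda_{\vartheta,r}$ be the law of such a partition scaled by an independent $\Gam(\vartheta,r)$ variable, where $r$ is the rate and $\Gam(0,r)=\delta_0$.

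An $\ssip(\vartheta)$-evolution \cite{IPPAT} is a path-continuous Markov process whose state at time $y=1/(2r)$, starting from $\beta$, is distributed as
\begin{equation}\label{eq:twopar}
\gamma_0\star\Concat_{U\in\beta\colon N_U\ge1}\big(\{(0,H_U)\}\star\gamma_U\big).
\end{equation}
Here the $N_U\sim\mathtt{Poisson}(r|U|)$ are independent and, given these, $\gamma_0\sim\Lambda_{\vartheta,r}$, $\gamma_U\sim\Lambda_{\alpha,r}$ and $H_U\sim\Gam(N_U-\alpha,r)$ are independent. This is \cite[Definition 1.1]{SW1}, after expanding the Laplace transform given there as a series.

Now let $\theta_1,\theta_2\ge0$ and $\theta:=\theta_1+\theta_2-\alpha$. The $\ssip_\dagger(\theta_1,\theta_2)$-evolution of \cite[Definition 3.1]{SW1} is built in stages $[T_n,T_{n+1}]$, with $T_0=0$. At time $T_n$ the state is split at its longest block. The mass of this block then runs as a squared Bessel process $\besq(-2\alpha)$, the part on its left as an $\ssip(\theta_1)$-evolution, and the part on its right as the mirror image of an $\ssip(\theta_2)$-evolution, all three independently. The stage ends when the middle block vanishes, and the process is absorbed in $\emptyset$ at time $\zeta:=\sup_nT_n$. By \cite[Theorem 1.4]{SW1}, this is a path-continuous Hunt process whose mass is a $\besq(2\theta)$ stopped at $0$. We call it the \emph{killed evolution}.

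For $\theta>0$, an \emph{unkilled evolution} is any path-continuous Markov process on $\cI_H$ that has (unstopped) $\besq(2\theta)$ mass and gives the killed evolution when stopped at $\emptyset$. Such processes are constructed in \cite{SW1} for $\max\{\theta_1,\theta_2\}\ge\alpha$ and in \cite{SW2} in general. We set
\[
\nu:=|\theta-1|\ \text{ in the killed case},\qquad \nu:=\theta-1\ \text{ in the unkilled case}.
\]
In both cases, the transition density of the mass on $(0,\infty)$ is, by \cite{GY,RY},
\begin{equation}\label{eq:q}
q_y(x,z)=\frac1{2y}\Big(\frac zx\Big)^{(\theta-1)/2}e^{-(x+z)/2y}I_\nu(2w),\qquad w:=\frac{\sqrt{xz}}{2y},
\end{equation}
where $I_\nu$ is the modified Bessel function. Our kernels are mixtures of the following ones.

\begin{definition}\label{def:K}
Let $\sigma=(\sigma_1,\ldots,\sigma_k)$ be a composition of $|\sigma|=n\ge1$, and let $r>0$. Denote by $\Xi_{\sigma,r}$ the law of
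\[
\gamma_0\star\{(0,H_1)\}\star\gamma_1\star\cdots\star\gamma_{k-1}\star\{(0,H_k)\}\star\gamma_k,
\]
where all terms are independent, $H_i\sim\Gam(\sigma_i-\alpha,r)$, $\gamma_0\sim\Lambda_{\theta_1,r}$, $\gamma_i\sim\Lambda_{\alpha,r}$ for $0<i<k$, and the mirror image of $\gamma_k$ has law $\Lambda_{\theta_2,r}$. Under $\Xi_{\sigma,r}$ the mass is $\Gam(n+\theta,r)$ and is independent of the shape, whose law we denote by $\Pi_\sigma$. Set $\Pi:=\Pi_{(1)}$.

For $\gamma\in\cI_1$, let $p_\sigma(\gamma)$ be the probability that $n$ independent uniform points occupy $k$ blocks of $\gamma$, with multiplicities $\sigma_1,\ldots,\sigma_k$ from left to right. Define
\[
K_n(\gamma,\cdot):=\sum_{|\sigma|=n}p_\sigma(\gamma)\,\Pi_\sigma,\qquad n\ge1.
\]
\end{definition}

Note that $K_1(\gamma,\cdot)=\Pi$. This is the law called $\pdip(\theta_1,\theta_2)$ in \cite{SW2}. For $w>0$, put
\begin{equation}\label{eq:Q}
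\begin{gathered}
h_n(w):=\frac{w^{2n+\theta-1}}{n!\,\Gamma(n+\theta)},\qquad
\varepsilon(w):=\sum_{n\ge2}\frac{h_n(w)}{I_\nu(2w)},\\
Q_w:=(1-\varepsilon(w))K_1+\sum_{n\ge2}\frac{h_n(w)}{I_\nu(2w)}K_n.
\end{gathered}
\end{equation}
We will check that $0<\varepsilon(w)<1$, so that $Q_w$ is a Markov kernel on $\cI_1$.

\begin{theorem}\label{thm:kernel}
Let $\theta_1,\theta_2\ge0$, and let $(\beta^y,\,y\ge0)$ be a killed or unkilled evolution starting from $\beta$, with $\|\beta\|=x>0$. Then for all $y>0$,
\[
\bP\big(\|\beta^y\|\in dz,\ \bar\beta^y\in\cdot\,\big)=q_y(x,z)\,dz\ Q_{\sqrt{xz}/2y}(\bar\beta,\cdot),\qquad z>0.
\]
An unkilled evolution starting from $\emptyset$ has, at time $y$, a $\Gam(\theta,1/2y)$ mass and an independent shape with law $\Pi$. In particular, the unkilled evolution is unique in law.

The kernels extend to a Feller semigroup on the completion $\cIb$ of $\cI_H$ (for $\theta\ge1$ we take the unkilled version), and they are continuous in total variation as functions of the initial state. The Feller process is path-continuous and lies in $\cI_H$ at all positive times.
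\end{theorem}

The next result strengthens \cite[Theorem 1.5]{SW1} and its extension in \cite{SW2}. Recall the \emph{separation distance} $\sep(\mu,\Pi):=\inf\{s\ge0\colon\mu\ge(1-s)\Pi\}$, which dominates the total variation distance.

\begin{theorem}\label{thm:pseudo}
Let $\theta_1,\theta_2\ge0$, and consider a killed or unkilled evolution.
\begin{enumerate}
\item[(i)] Let $\beta^0$ have a positive mass and an independent shape with law $\mu$. If $\mu=\Pi$, then for every $y>0$, given $\beta^y\ne\emptyset$, the shape $\bar\beta^y$ has law $\Pi$ and is independent of $\|\beta^y\|$. Conversely, if for a single $y>0$ the law of $\bar\beta^y$ given $\beta^y\ne\emptyset$ is $\mu$, then $\mu=\Pi$. Thus $\Pi$ is the only pseudo-stationary distribution.
\item[(ii)] For every $w>0$,
\[
\sup_{\gamma\in\cI_1}\sep\big(Q_w(\gamma,\cdot),\Pi\big)=\varepsilon(w),
\qquad\text{and}\qquad
\varepsilon(w)\sim\frac{\Gamma(\nu+1)}{2\Gamma(\theta+2)}\,w^{\theta+3-\nu}\quad\text{as }w\downarrow0.
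\]
\item[(iii)] If $\theta_1+\theta_2>0$, there is $C=C(\alpha,\theta_1,\theta_2)$ such that for all $\gamma\in\cI_1$ and $w\le1$,
\[
(1-\varepsilon(w))\,\Pi\le Q_w(\gamma,\cdot)\le(1+C\varepsilon(w))\,\Pi.
\]
\end{enumerate}
\end{theorem}

For fixed $x$ and large $y$, the mass of a surviving process is of order $y$. At such masses the error $\varepsilon(w)$ is of order $y^{-1-\theta}$ for the killed evolution with $\theta<1$, and of order $y^{-2}$ otherwise.

The \emph{de-Poissonization} of a killed evolution starting from $\beta\ne\emptyset$ is
\begin{equation}\label{eq:dP}
\gamma^u:=\bar\beta^{\rho(u)},\qquad\rho(u):=\inf\Big\{y\ge0\colon\int_0^y\|\beta^s\|^{-1}ds>u\Big\},\qquad u\ge0.
\end{equation}
Let $(L_u,\,u\ge0)$ be the death process that starts from infinity, steps from $n$ to $n-1$ at rate $\lambda_n:=2n(n+\theta-1)$ for $n\ge2$, and is absorbed at $1$.

\begin{theorem}\label{thm:dP}
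For all $\theta_1,\theta_2\ge0$, the process $(\gamma^u,\,u\ge0)$ is independent of $(\|\beta^y\|,\,y\ge0)$. It is Markovian with kernels $P_u=\sum_{n\ge1}\bP(L_u=n)K_n$, $u>0$. Its only stationary law is $\Pi$, and
\[
\sup_{\gamma\in\cI_1}\sep\big(P_u(\gamma,\cdot),\Pi\big)=\bP(L_u\ge2)\le\frac{(\theta+2)(\theta+3)}2\,e^{-4(1+\theta)u}.
\]
The ratio of the two sides of the inequality tends to $1$ as $u\to\infty$.
\end{theorem}

Our last result also concerns the Fleming--Viot processes $\mathrm{FV}(\alpha,\theta)$ of \cite{FVAT,SW2}, in which blocks carry labels instead of an order; see Section \ref{sec:prelFV}. Their stationary laws are the Pitman--Yor distributions $\pdrm(\alpha,\theta)$. Part (ii) proves \cite[Conjecture 1]{FPRW23}.

\begin{theorem}\label{thm:rev}
\begin{enumerate}
\item[(i)] The de-Poissonized evolution is reversible with respect to $\Pi$ if and only if $\theta_1=\theta_2=\alpha$ or $\theta_1=\theta_2=0$.
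\item[(ii)] For all $\alpha\in(0,1)$ and $\theta>-\alpha$, the process $\mathrm{FV}(\alpha,\theta)$ is reversible with respect to $\pdrm(\alpha,\theta)$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{thm:kernel} is to throw Poisson points on $\beta^s$ with intensity $1/(2(y-s))$. The law of the resulting composition evolves like that of an ordered Chinese restaurant without departures, and as $s\uparrow y$ the points reveal $\beta^y$. Let us relate this and our other arguments to earlier work.

\begin{itemize}
\item Mixtures over a Poisson variable or a death process go back to Ethier and Griffiths \cite{EG1,EG2}, for $\alpha=0$. For Petrov's unordered diffusions they appear in \cite{Zhou,GRSZ}, and we follow \cite{GRSZ} in letting a sample size tend to infinity. Poisson sampling from a branching process is in the spirit of Kurtz and Rodrigues \cite{KR}.
\item For $\theta_2=\alpha$, the unkilled kernel is a rearrangement of \eqref{eq:twopar}, the Feller property is in \cite{IPPAT}, and the generator of the de-Poissonized process on quasi-symmetric functions is in \cite{RR,IPPAT}. For $\max\{\theta_1,\theta_2\}\ge\alpha$, another expression for the unkilled kernel can be read from \cite[Section 5]{SW1}. Neither case includes any $\theta<0$. The pseudo-stationarity of $\Pi$ is due to \cite{SW2}; we recover it along the way.
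\item Lemma \ref{lem:alg}(iii) is a commutation relation of the kind used by Fulman \cite{Fulman} and by F\'eray and Rivera-Lopez \cite{FRL}. The latter obtain ergodicity and separation distances for scaling limits of up-down chains, in a framework that includes the chains of \cite{RR}. For $\theta_2=\alpha$, we claim no novelty for these two aspects of Theorem \ref{thm:dP}. The independence in that theorem was proved for $\theta_2=\alpha$ and $\theta_1\in\{0,\alpha\}$ by A\"id\'ekon, Shi and Wang \cite[Theorem 5.9]{ASW}, using squared Bessel flows.
\item Reversibility for $\theta_1=\theta_2=\alpha$ can also be deduced from \cite{PW,RR,IPPAT}, and its failure for $\theta_1\ne\theta_2=\alpha$ is remarked on in \cite{FPRW23}. Feng and Sun \cite{FS26} recently constructed other diffusions that are reversible for $\pdrm(\alpha,\theta)$, by changing the diffusion coefficient or, for $\alpha=1/2$, by a Mosco limit.
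\end{itemize}

\subsection{Organisation of the paper.}
Section \ref{sec:prel} collects facts on sampling and on ordered Chinese restaurants. Section \ref{sec:kernel} derives a martingale problem and proves Theorem \ref{thm:kernel}. Theorems \ref{thm:pseudo} and \ref{thm:dP} are proved in Section \ref{sec:dP}. Section \ref{sec:prelFV} recalls the measure-valued processes. In Section \ref{sec:rev} we find their kernels for $\theta<0$ and prove Theorem \ref{thm:rev}. Two technical lemmas are proved in the appendix.

\section{Preliminaries on sampling and ordered Chinese restaurants.}\label{sec:prel}

We write $(c)_j=c(c+1)\cdots(c+j-1)$. A composition $\sigma$ is identified with the interval partition whose block masses are $\sigma_1,\ldots,\sigma_k$, in this order. For a finite signed measure $\eta$ on $[0,\infty)$, we write $\eta\otimes\Pi$ for the image of the product measure under $(z,\gamma)\mapsto z\gamma$.

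\subsection{Sampling from interval partitions.}
The completion $\cIb$ is the locally compact space of compact subsets of $[0,\infty)$ that contain $0$; see \cite{IPPAT}. We still write $\beta$ for its elements, $G(\beta)$ for the compact set, and $\|\beta\|=\max G(\beta)$. Partitions with finitely many blocks are dense in $\cIb$.

Points $0<x_1<\cdots<x_n<\|\beta\|$ induce the composition of $n$ that is cut after position $i$ exactly when $(x_i,x_{i+1})$ meets $G(\beta)$. Let $m_\sigma(\beta)$ be the Lebesgue measure of the set of tuples that induce $\sigma$, with $m_\emptyset=1$. Then
\[
m_\sigma(\beta)=\sum_{U_1<\cdots<U_k}\ \prod_{i=1}^k\frac{|U_i|^{\sigma_i}}{\sigma_i!},\qquad\beta\in\cI_H,
\]
where the sum is over blocks of $\beta$ listed from left to right. On $\cI_1$ we have $p_\sigma=|\sigma|!\,m_\sigma$, and we use this to extend $p_\sigma$ to all elements of $\cIb$ of unit mass. The points of a Poisson process of rate $r$ on $(0,\|\beta\|)$ induce $\sigma$ with probability
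\[
f^r_\sigma(\beta):=e^{-r\|\beta\|}r^{|\sigma|}m_\sigma(\beta).
\]
The following facts are essentially in Gnedin \cite{Gnedin}.

\begin{lemma}\label{lem:sample}
Each $m_\sigma$ is continuous on $\cIb$. If $S$ has law $(f_\sigma^r(\beta))_\sigma$, then $d_H(S/r,\beta)\to0$ in probability as $r\to\infty$, uniformly over $\beta$ of bounded mass. Likewise, if $S$ has law $(p_\sigma(\gamma))_{|\sigma|=n}$, then $d_H(S/n,\gamma)\to0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
For almost every tuple, no $x_i$ is an endpoint of a component of the complement of $G(\beta)$. Each $(x_i,x_{i+1})$ then either meets $G(\beta)$ or has closure disjoint from it. Both properties survive small perturbations of $G(\beta)$, so continuity follows by dominated convergence.

Let $N(g)$ be the number of sample points in $[0,g]$. Almost surely $G(S)=\{N(g)\colon g\in G(\beta)\}$, so that $d_H(S/r,\beta)\le\sup_{g\le\|\beta\|}|N(g)/r-g|$, and similarly with $n$ in place of $r$. The uniform law of large numbers concludes the proof.
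\end{proof}

\subsection{The three-parameter ordered Chinese restaurant.}
We use the seating rule of \cite{SW2} in continuous time. From a composition $\sigma\ne\emptyset$, whose parts count customers at a row of tables, part $i$ grows by one at rate $\sigma_i-\alpha$. A new part of size $1$ is inserted at the far left at rate $\theta_1$, at the far right at rate $\theta_2$, and between any two neighbouring parts at rate $\alpha$. Let $a(\sigma,\tau)$ be the total rate of the moves that lead from $\sigma$ to $\tau$. Then $\sum_\tau a(\sigma,\tau)=|\sigma|+\theta>0$. Denote the chain by $(C_t,\,t\ge0)$. Its jump chain $C(n)$, indexed by the number of customers, has transition matrix $p^\uparrow(\sigma,\tau):=a(\sigma,\tau)/(|\sigma|+\theta)$.

\begin{lemma}\label{lem:crp}
If $C_0=\sigma\ne\emptyset$, then $e^{-t}C_t$ converges a.s.\ to a limit with law $\Xi_{\sigma,1}$. Hence $C(n)/n$ converges a.s.\ to a limit with law $\Pi_\sigma$.
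\end{lemma}

\begin{proof}
The $k$ initial tables and the $k+1$ gaps around them evolve independently. Each of their sizes is a birth process with rate $j+c$ in state $j$, started from some $j_0$ with $j_0+c\ge0$. Multiplied by $e^{-t}$, such a process converges a.s.\ to a $\Gam(j_0+c,1)$ variable. This gives the $2k+1$ masses in Definition \ref{def:K}. In each gap, the jump chain is independent of the size process and is, up to reflection, a two-parameter ordered Chinese restaurant process. By \cite[Proposition 6]{PW}, its shape converges a.s.\ to a limit with law $\pdip(\theta_1)$ in the left gap, $\pdip(\alpha)$ in the interior gaps, and reflected $\pdip(\theta_2)$ in the right gap.
\end{proof}

Let $M_n$ be the law of $C(n)$ when $C(1)=(1)$. The Markov property yields
\begin{equation}\label{eq:mix}
\Pi=\sum_{|\sigma|=n}M_n(\sigma)\Pi_\sigma,\qquad n\ge1.
\end{equation}
When $C(1)=(1)$ and $\theta_1+\theta_2>0$, we will use two further facts.
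\begin{enumerate}
\item[(C1)] The unordered partition of the customers into tables is the $(\alpha,\theta)$ Chinese restaurant process; see \cite[Theorem 3.2]{CSP}. So the sequence $\mathbf x$ of ranked block masses of $\lim C(n)/n$ has law $\mathtt{PD}(\alpha,\theta)$, and given $\mathbf x$, the customers choose their tables independently with probabilities $\mathbf x$. By stick-breaking, $\mathtt{PD}(\alpha,\theta)$ charges every $\ell^1$-neighbourhood of every finitely supported ranked probability vector.
\item[(C2)] Independently of the unordered partition, each new table is placed at the left end, at the right end, or in a given interior position with probabilities proportional to $\theta_1$, $\theta_2$ and $\alpha$. This is immediate from the rates.
\end{enumerate}

\subsection{A generating series.}
Consider formal series in non-commuting variables $e_1,e_2,\ldots$, and write $e_\sigma=e_{\sigma_1}\cdots e_{\sigma_k}$ and $e_0=e_\emptyset=1$. Limits, expectations and integrals are taken coefficientwise. Put
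\[
X(\beta):=\sum_\sigma m_\sigma(\beta)e_\sigma .
\]
Then $X(\beta\star\beta')=X(\beta)X(\beta')$ and $X(\{(0,b)\})=\sum_{j\ge0}b^je_j/j!$. Let $\partial$ and $D$ be the derivations (linear maps obeying the Leibniz rule) with
\[
\partial e_j=(j-\alpha)e_{j+1}+\alpha e_je_1,\qquad De_j=je_{j-1},\qquad j\ge1,
\]
and define
\[
W_{\theta_1,\theta_2}Y:=\theta_1e_1Y+\partial Y+(\theta_2-\alpha)Ye_1 .
\]
We abbreviate this operator to $W$. Comparing with the seating rule, $We_\sigma=\sum_\tau a(\sigma,\tau)e_\tau$. This also holds for $\sigma=\emptyset$ if we set $a(\emptyset,(1)):=\theta$, a number that may be negative.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] $W(Y_1Y_0Y_2)=(W_{\theta_1,\alpha}Y_1)Y_0Y_2+Y_1(W_{0,0}Y_0)Y_2+Y_1Y_0(W_{\alpha,\theta_2}Y_2)$.
\item[(ii)] $DX(\beta)=\|\beta\|X(\beta)$ for all $\beta\in\cIb$.
\item[(iii)] $(DW-WD)e_\sigma=(2|\sigma|+\theta)e_\sigma$ for all $\sigma$.
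\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the terms $\mp\alpha Y_1Y_0e_1Y_2$ from the last two summands cancel, and the rest is the Leibniz rule. Claim (ii) is clear for a single block. It extends to finitely many blocks by the Leibniz rule, and to $\cIb$ by continuity. For (iii), the commutator $D\partial-\partial D$ is a derivation, and
\[
(D\partial-\partial D)e_j=\big((j-\alpha)(j+1)+\alpha-j(j-1-\alpha)\big)e_j=2je_j .
\]
So it multiplies $e_\sigma$ by $2|\sigma|$. Since $De_1=1$, the commutator of $D$ with left or right multiplication by $e_1$ is the identity. This contributes $\theta_1+\theta_2-\alpha=\theta$.
\end{proof}

\section{Transition kernels for $\theta_1,\theta_2\ge0$, and the proof of Theorem \ref{thm:kernel}.}\label{sec:kernel}

We write $Z_y=\|\beta^y\|$. A continuous process \emph{has drift} $(d_y)$ if subtracting $\int_0^yd_s\,ds$ leaves a local martingale. The following lemma is proved in the appendix.

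\begin{lemma}\label{lem:bessel}
The function $\varepsilon$ of \eqref{eq:Q} is an increasing bijection from $(0,\infty)$ to $(0,1)$.
\end{lemma}

\subsection{A martingale problem.}

\begin{proposition}\label{prop:mart}
For a killed evolution, $X(\beta^y)$ has drift $2WX(\beta^y)\mathbf 1\{y<\zeta\}$. Moreover, $d\langle Z,m_\sigma(\beta)\rangle_y=4|\sigma|\,m_\sigma(\beta^y)\,dy$ for every $\sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: two parameters.} Let $(\gamma^y)$ be an $\ssip(\vartheta)$-evolution starting from $\beta$, and put $t=2y$. For $n\ge0$, let
\[
A_n:=\sum_{j\ge0}\frac{(n-\alpha)_j\,t^j}{j!}e_j .
\]
For $n\ge1$, this is the mean of $X$ for a single block of $\Gam(n-\alpha,1/t)$ mass. Let $J_\vartheta$ be the mean of $X$ under $\Lambda_{\vartheta,1/t}$. Its coefficient of $e_\sigma$ is proportional to $t^{|\sigma|}$, and $J_\vartheta=1+\vartheta te_1+O(t^2)$. The sampling formula for $\pdip(\alpha)$, see \cite[Section 8]{GP} and \cite[Proposition 6]{PW}, reads
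\[
\int p_\sigma\,d\pdip(\alpha)=\frac{|\sigma|!}{(\alpha)_{|\sigma|}}\prod_{i=1}^k\frac{\alpha(1-\alpha)_{\sigma_i-1}}{\sigma_i!}.
\]
It says that $J_\alpha=\sum_{k\ge0}(1-A_0)^k$, that is, $A_0J_\alpha=1$. Consider the contribution to \eqref{eq:twopar} of a block $U$ of mass $b$. Given $N_U=n$, its series $X$ has mean $A_nJ_\alpha$, and this now includes the case $n=0$. Vandermonde's identity gives
\[
\bE[(N_U-\alpha)_j]=\sum_{i=0}^j\binom ji(b/t)^i(i-\alpha)_{j-i}.
\]
Hence the unconditional mean is $1+\sum_{i\ge1}b^i\tilde e_i/i!$, where
\[
\tilde e_i:=\Big(\sum_{j\ge i}\frac{(i-\alpha)_{j-i}\,t^{j-i}}{(j-i)!}e_j\Big)J_\alpha=e_i+t\,\partial e_i+O(t^2).
\]
By independence, and by monotone convergence along finite sets of blocks of $\beta$,
\[
\bE[X(\gamma^y)]=\mathcal T_tX(\beta),\qquad\text{where }\mathcal T_te_\sigma:=J_\vartheta\,\tilde e_{\sigma_1}\cdots\tilde e_{\sigma_k}.
\]
The coefficient of $e_\tau$ in $\mathcal T_te_\sigma$ vanishes for $|\tau|<|\sigma|$ and is otherwise a multiple of $t^{|\tau|-|\sigma|}$. Also, $\mathcal T_t=\mathrm{Id}+tW_{\vartheta,\alpha}+O(t^2)$. By the Markov property, $\frac d{dy}\bE[X(\gamma^y)]=2W_{\vartheta,\alpha}\bE[X(\gamma^y)]$ for every initial state, and therefore $X(\gamma^y)$ has drift $2W_{\vartheta,\alpha}X(\gamma^y)$. Reflection exchanges the two end parameters in the seating rule, so the same holds for the mirror image of $(\gamma^y)$ with $W_{\alpha,\vartheta}$.

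\emph{Step 2: one block.} If the mass $b$ of a single block is a $\besq(-2\alpha)$, then by It\^o's formula the drift of $X$ before absorption is
\[
2\sum_{j\ge0}(j-\alpha)\frac{b^j}{j!}e_{j+1}=2W_{0,0}X(\{(0,b)\}).
\]

\emph{Step 3: three parameters.} Given the past at $T_n$, the series $X(\beta^y)$ on $[T_n,T_{n+1}]$ is a product of three independent continuous semimartingales. Their covariations vanish, so by Lemma \ref{lem:alg}(i) the product has drift $2WX(\beta^y)$. Let $\zeta_R$ be the first time when $Z_y\ge R$. Each coefficient of $X(\beta^y)-2\int_0^yWX(\beta^s)ds$, stopped at $T_n\wedge\zeta_R$, is thus a martingale, bounded on compact time intervals uniformly in $n$. We let $n\to\infty$, using path-continuity at $\zeta$, and then $R\to\infty$. This proves the first claim.

\emph{Step 4: covariations.} Before $\zeta$, the process $Z=m_{(1)}(\beta)$ has drift $2\theta$. By Lemma \ref{lem:alg}(ii)--(iii), the product $ZX=DX$ has drift
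\[
2DWX=Z\cdot2WX+2\theta X+4\sum_\sigma|\sigma|m_\sigma e_\sigma .
\]
Comparison with the integration by parts formula proves the second claim.
\end{proof}

\subsection{The kernels of the killed evolution.}
With $r=1/(2y)$ and $w=r\sqrt{xz}$, we have for $n\ge1$
\begin{equation}\label{eq:PG}
e^{-rx}\frac{(rx)^n}{n!}\cdot\frac{r^{n+\theta}z^{n+\theta-1}e^{-rz}}{\Gamma(n+\theta)}=q_y(x,z)\frac{h_n(w)}{I_\nu(2w)}.
\end{equation}
Also, $f_\sigma^r(\beta)=e^{-rx}(rx)^np_\sigma(\bar\beta)/n!$ when $|\sigma|=n$ and $\|\beta\|=x$. So the formulae of Theorem \ref{thm:kernel} assert that $\beta^y$ has law
\begin{equation}\label{eq:kappa}
\kappa_y(\beta,\cdot):=\bP_{\|\beta\|}(Z_y\in\cdot)\otimes\Pi+\sum_{|\sigma|\ge2}f^r_\sigma(\beta)\big(\Xi_{\sigma,r}-\Gam(|\sigma|+\theta,r)\otimes\Pi\big).
\end{equation}
It suffices to prove that, on $\cI_H\setminus\{\emptyset\}$,
\begin{equation}\label{eq:suff}
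\bP(\beta^y\in\cdot)=\sum_{|\sigma|\ge2}f^r_\sigma(\beta)\,\Xi_{\sigma,r}+\eta\otimes\Pi\quad\text{for some finite signed measure }\eta,
\end{equation}
because the known law of the mass then identifies $\eta$.

\begin{proposition}\label{prop:killed}
The killed evolution satisfies \eqref{eq:suff}.
\end{proposition}

\begin{proof}
Fix $y>0$. For $0\le s<y$, let $r(s):=1/(2(y-s))$, so that $r'=2r^2$, and let $F_\tau(s):=f_\tau^{r(s)}(\beta^s)$. Suppose $|\tau|=n\ge1$. By Proposition \ref{prop:mart} and It\^o's formula, the drift of $F_\tau$ before $\zeta$ is the sum of four terms:
\[
(2rn-2r^2Z)F_\tau,\qquad(2r^2Z-2\theta r)F_\tau,\qquad-4rnF_\tau,\qquad2r\sum_\sigma a(\sigma,\tau)F_\sigma.
\]
They come from the time derivative, the factor $e^{-rZ}$, the covariation and the factor $m_\tau$, respectively. Since $0\le F_\sigma\le1$, we may take expectations. The functions $\psi_\sigma(s):=\bE[F_\sigma(s);\,s<\zeta]$ satisfy
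\[
\psi_\tau'(s)=2r(s)\Big(\sum_\sigma\psi_\sigma(s)a(\sigma,\tau)-(|\tau|+\theta)\psi_\tau(s)\Big),\qquad\tau\ne\emptyset.
\]
As $(\log r)'=2r$, these are the forward equations of $(C_t)$ on the time scale $\log r(s)$, with an additional source $2\theta r\psi_\emptyset$ at $\tau=(1)$. The system is triangular in $|\tau|$, so its solution is unique. Writing $R_{v,s}(\sigma,\tau):=\bP_\sigma(C_{\log(r(s)/r(v))}=\tau)$, we obtain
\begin{equation}\label{eq:duhamel}
\psi_\tau(s)=\sum_{\sigma\ne\emptyset}f_\sigma^{r(0)}(\beta)R_{0,s}(\sigma,\tau)+\int_0^s2\theta r(v)\psi_\emptyset(v)R_{v,s}((1),\tau)\,dv .
\end{equation}
The source has constant sign. Summing over $\tau\neq\emptyset$ shows that its integral over $[0,s]$ is a difference of two probabilities. Hence $\int_0^y2|\theta|r(v)\psi_\emptyset(v)dv\le1$.

Let $\Phi$ be bounded and continuous on $\cIb$, with $\Phi(\emptyset)=0$. Multiply \eqref{eq:duhamel} by $\Phi(\tau/r(s))$, sum over $\tau$, and let $s\uparrow y$. By Lemma \ref{lem:sample} and path-continuity, the left-hand side tends to $\bE[\Phi(\beta^y)]$. By Lemma \ref{lem:crp}, $\sum_\tau R_{v,s}(\sigma,\tau)\Phi(\tau/r(s))\to\Xi_{\sigma,r(v)}(\Phi)$. Dominated convergence gives, on $\cI_H\setminus\{\emptyset\}$,
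\[
\bP(\beta^y\in\cdot)=\sum_{\sigma\ne\emptyset}f^{r(0)}_\sigma(\beta)\,\Xi_{\sigma,r(0)}+\int_0^y2\theta r(v)\psi_\emptyset(v)\,\Xi_{(1),r(v)}\,dv.
\]
This has the form \eqref{eq:suff}, because $\Xi_{(1),r}=\Gam(1+\theta,r)\otimes\Pi$ for every $r>0$.
\end{proof}

\subsection{Extensions beyond $\emptyset$, and the Feller property.}
Every continuous Markovian extension is exactly pseudo-stationary once it has visited $\emptyset$, whatever its mass does at zero.

\begin{proposition}\label{prop:ext}
Let $(\beta^y)$ be a path-continuous Markov process on $\cI_H$. Suppose that, from every initial state, it gives the killed evolution when stopped at the hitting time $\zeta$ of $\emptyset$. Then for each $y>0$, on the event $A:=\{\zeta\le y,\,Z_y>0\}$, the shape $\bar\beta^y$ has law $\Pi$ and is independent of $Z_y$.
\end{proposition}

\begin{proof}
Let $\Phi(\beta)=\Phi_1(\|\beta\|)\Phi_2(\bar\beta)$, where $\Phi_1,\Phi_2$ are measurable and bounded by $1$, and $\Pi(\Phi_2)=0$. Then $|Q_w\Phi_2|\le\varepsilon(w)$, where $Q_w$ and $\varepsilon$ refer to the killed case. We must show that $\bE[\Phi(\beta^y);A]=0$.

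On $A$, the last zero $g$ of $Z$ in $[0,y]$ satisfies $g<y$. Let $t_j=jy/N$ and $A_j:=A\cap\{t_{j-1}\le g<t_j\}$. This is the event that $Z$ has a zero in $[t_{j-1},t_j)$ and none in $[t_j,y]$. The Markov property at each $t_j$ and Proposition \ref{prop:killed} give
\[
\big|\bE[\Phi(\beta^y);A]\big|\le\bE\bigg[\mathbf 1_{A_N}+\sum_{j=1}^{N-1}\mathbf 1_{A_j}\,\varepsilon\bigg(\frac{\sqrt{Z_{t_j}Z_y}}{2(y-t_j)}\bigg)\bigg].
\]
As $N\to\infty$, the grid point following $g$ tends to $g<y$, and the mass at this grid point tends to $0$. By Lemma \ref{lem:bessel}, the integrand is at most $1$ and tends to $0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Propositions \ref{prop:killed} and \ref{prop:ext} yield \eqref{eq:suff} for killed and unkilled evolutions, from every initial state. It remains to prove the claims about $\cIb$.

Formula \eqref{eq:kappa} makes sense for all $\beta\in\cIb$. By Lemma \ref{lem:bessel}, it defines a probability measure on $\cI_H$. By Lemma \ref{lem:sample} and Scheff\'e's lemma, $\beta\mapsto(f_\sigma^r(\beta))_\sigma$ is continuous in $\ell^1$. The map $x\mapsto\bP_x(Z_y\in\cdot)$ is continuous in total variation on $[0,\infty)$ by \eqref{eq:q}, both in the unkilled case and in the killed case with $\theta<1$. So $\beta\mapsto\kappa_y(\beta,\cdot)$ is continuous in total variation. In particular, the Chapman--Kolmogorov equations extend from the dense subset $\cI_H$. Since $Z_y\to\infty$ in probability as $x\to\infty$, the kernels preserve $C_0(\cIb)$.

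Next we show that $\kappa_y(\beta,\cdot)\to\delta_\beta$ weakly as $y\downarrow0$. This is clear for $\beta=\emptyset$. Otherwise, $\kappa_y(\beta,\cdot)$ dominates $\sum_{|\sigma|\ge2}f_\sigma^r(\beta)\Xi_{\sigma,r}$, whose total mass tends to $1$ as $r\to\infty$. Realise the $2k+1$ masses of $\beta'\sim\Xi_{\sigma,r}$ as successive increments of $\xi/r$, for a standard gamma subordinator $\xi$. The $i$th gap then corresponds to a time interval of $\xi$ lying within distance $\theta_1+\theta_2+\alpha$ of $\sigma_1+\cdots+\sigma_i$. Hence
\[
d_H(\beta',\sigma/r)\le\frac1r\Big(\theta_1+\theta_2+\alpha+\sup_{t\le|\sigma|+\theta}|\xi(t)-t|\Big).
\]
As $|\sigma|$ is Poisson with mean $r\|\beta\|$, this tends to $0$ in probability. Lemma \ref{lem:sample} completes the proof of the Feller property.

Finally, a c\`adl\`ag version of the Feller process lies in $\cI_H$ a.s.\ at each time $1/n$. From then on it is a killed or unkilled evolution, so it is continuous and stays in $\cI_H$.
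\end{proof}

\section{Pseudo-stationarity, and the proofs of Theorems \ref{thm:pseudo} and \ref{thm:dP}.}\label{sec:dP}

\subsection{The kernels of the de-Poissonized evolution.}
By Lamperti's representation of squared Bessel processes \cite[Chapter XI]{RY}, \cite{GY}, the time-change in \eqref{eq:dP} is an increasing bijection from $[0,\infty)$ to $[0,\zeta)$, and
\[
Z_{\rho(u)}=Z_0\exp\big(2B_u+2(\theta-1)u\big),\qquad\rho(u)=\int_0^uZ_{\rho(v)}dv,
\]
where $B$ is a Brownian motion in the time-changed filtration $(\cG_u)$. In particular, $B$ and $Z$ generate the same $\sigma$-algebra.

\begin{proposition}\label{prop:dP}
For $u_0\ge0$ and $u>0$, the conditional law of $\gamma^{u_0+u}$ given $\cG_{u_0}$ and the whole path of $Z$ is $P_u(\gamma^{u_0},\cdot)$. Moreover, $\Pi K_n=\Pi$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $|\tau|=n\ge2$, and apply It\^o's formula to $p_\tau(\bar\beta^y)=n!\,Z_y^{-n}m_\tau(\beta^y)$ for $y<\zeta$. By Proposition \ref{prop:mart}, its drift is
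\[
\frac{2n}{Z}\sum_\sigma p_\sigma\,a(\sigma,\tau)+\frac{-2n\theta+2n(n+1)-4n^2}{Z}\,p_\tau=\frac{\lambda_n}Z\Big(\sum_\sigma p_\sigma\,p^\uparrow(\sigma,\tau)-p_\tau\Big).
\]
Its covariation with $Z$ has density $n!\,(4nZ^{-n}m_\tau-nZ^{-n-1}m_\tau\cdot4Z)=0$. Therefore
\[
Y_u:=p_\tau(\gamma^u)-\lambda_n\int_0^u\Big(\sum_\sigma p_\sigma(\gamma^v)p^\uparrow(\sigma,\tau)-p_\tau(\gamma^v)\Big)dv
\]
is a $(\cG_u)$-martingale, bounded on compact intervals, with $\langle Y,B\rangle=0$.

Let $H\ge0$ be a bounded function of $B$ and let $H'\ge0$ be bounded and $\cG_{u_0}$-measurable, with $\bE[HH']=1$. Write $\bE'[\,\cdot\,]=\bE[HH'\,\cdot\,]$. The martingale $\bE[H\mid\cG_u]$ is a constant plus a stochastic integral against $B$, so its product with $Y$ is a martingale. It follows that $\bE'[Y_{u_0+u}-Y_{u_0}]=0$. Thus the row vectors $\psi_n(u):=(\bE'[p_\tau(\gamma^{u_0+u})])_{|\tau|=n}$ solve
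\[
\psi_1=1,\qquad\psi_n'=\lambda_n(\psi_{n-1}p^\uparrow-\psi_n),\quad n\ge2.
\]
By the backward equations of the death process, the unique solution is
\begin{equation}\label{eq:dual}
\psi_n(u)=\sum_{j=1}^n\bP(L_u=j\mid L_0=n)\,\psi_j(0)\,(p^\uparrow)^{n-j}.
\end{equation}
Now scale compositions by $1/n$ and let $n\to\infty$. By Lemma \ref{lem:sample}, the left-hand side converges weakly to the law of $\gamma^{u_0+u}$ under $\bE'$. Since $\sum_n1/\lambda_n<\infty$, the weights on the right converge in $\ell^1$ to $(\bP(L_u=j))_{j\ge1}$. By Lemma \ref{lem:crp}, the scaled law $\psi_j(0)(p^\uparrow)^{n-j}$ converges to $\bE'[K_j(\gamma^{u_0},\cdot)]$. As $H$ and $H'$ are arbitrary, the first claim follows.

Take $u_0=0$ and $H=H'=1$, and let $u\to\infty$. Then \eqref{eq:dual} tends to $M_n$, while $P_u(\gamma^0,\cdot)\to\Pi$ in total variation. So $\Pi(p_\sigma)=M_n(\sigma)$, and \eqref{eq:mix} gives $\Pi K_n=\Pi$.
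\end{proof}

\subsection{Exact separation distances.}

\begin{lemma}\label{lem:mix}
Let $Q=\sum_{n\ge1}c_nK_n$ for probability weights $(c_n)$ with $c_1>0$. Then $\Pi$ is the only invariant probability measure of $Q$, and $\sup_{\gamma\in\cI_1}\sep(Q(\gamma,\cdot),\Pi)=1-c_1$.
\end{lemma}

\begin{proof}
We have $\Pi Q=\Pi$ by Proposition \ref{prop:dP}. If $\mu Q=\mu$, then $\mu-\Pi=(\mu-\Pi)\sum_{n\ge2}c_nK_n$. Taking total variation norms gives $\mu=\Pi$. Since $Q(\gamma,\cdot)\ge c_1\Pi$, the separation distance is at most $1-c_1$.

Suppose $\theta_1+\theta_2>0$, and take $\gamma=\{(0,1)\}$, so that $K_n(\gamma,\cdot)=\Pi_{(n)}$. Let $A_\delta\subset\cI_1$ consist of the partitions whose blocks are all shorter than $\delta$. By (C1), $\Pi(A_\delta)>0$. Considering the event that the first $n$ customers share a table, we also get from (C1) that
\[
M_n((n))\,\Pi_{(n)}(A_\delta)=\int_{A_\delta}\sum_{U\in\gamma'}|U|^n\,\Pi(d\gamma')\le\delta^{n-1}\Pi(A_\delta).
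\]
Moreover, $M_n((n))=(1-\alpha)_{n-1}/(1+\theta)_{n-1}\ge\big((1-\alpha)/(1+\theta)\big)^{n-1}$. Hence $\Pi_{(n)}(A_\delta)/\Pi(A_\delta)\to0$ as $\delta\downarrow0$, uniformly in $n\ge2$. So $Q(\gamma,A_\delta)/\Pi(A_\delta)\to c_1$, and the upper bound is attained.

If $\theta_1=\theta_2=0$, then $\Pi$ is the point mass at the one-block partition, which $\Pi_\sigma$ charges only if $\sigma$ has one part. If $\gamma$ has $N$ equal blocks, then $Q(\gamma,\cdot)$ gives this point the mass $\sum_nc_nN^{1-n}$. This tends to $c_1$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
(i) Given $Z_0$ and $Z_y>0$, the shape $\bar\beta^y$ has law $\mu Q_w$, with $w=\sqrt{Z_0Z_y}/2y$. This equals $\Pi$ if $\mu=\Pi$. Given only $Z_y>0$, the law is $\mu Q$ for a mixture $Q$ as in Lemma \ref{lem:mix}, with $c_1=\bE[1-\varepsilon(w)\mid Z_y>0]>0$. The converse follows.

(ii) Apply Lemma \ref{lem:mix} to $Q_w$. As $w\downarrow0$, the term $h_2$ dominates in \eqref{eq:Q}, and $I_\nu(2w)\sim w^\nu/\Gamma(\nu+1)$.

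(iii) Let $c:=\min\{1-\alpha,\max\{\theta_1,\theta_2\}\}>0$. Any composition can be built from one end by moves of rate at least $c$, so $M_n(\sigma)\ge c^{n-1}/(1+\theta)_{n-1}$. By \eqref{eq:mix}, $K_n(\gamma,\cdot)\le c^{1-n}(1+\theta)_{n-1}\Pi$. For $w\le1$ and $n\ge2$, we have $(1+\theta)_{n-1}h_n(w)\le2(1+\theta)h_2(w)/n!$. The claim follows with $C=2(1+\theta)\sum_{n\ge2}c^{1-n}/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dP}]
In view of Proposition \ref{prop:dP} and Lemma \ref{lem:mix}, only the estimate for $\bP(L_u\ge2)$ remains. Let $T$ be the time when $L$ reaches $2$, and note that $\lambda_2=4(1+\theta)$. Then $e^{\lambda_2u}\bP(L_u\ge2)=\bE[e^{\lambda_2\min\{u,T\}}]$. As $u\to\infty$, this increases to
\[
\bE[e^{\lambda_2T}]=\prod_{n\ge3}\frac{\lambda_n}{\lambda_n-\lambda_2}=\prod_{n\ge3}\frac{n(n+\theta-1)}{(n-2)(n+\theta+1)}=\frac{(\theta+2)(\theta+3)}2.\qedhere
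\]
\end{proof}

\section{Preliminaries on the measure-valued processes $\sssp(\alpha,\theta)$ and $\mathrm{FV}(\alpha,\theta)$.}\label{sec:prelFV}

We recall the definitions of \cite{FVAT} and \cite[Section 5]{SW2}, which are summarised in \cite{FPRW23}. The states are finite purely atomic measures on $[0,1]$, with the weak topology, and $\bar\pi$ denotes the normalisation of $\pi\neq0$. The law $\pdrm(\alpha,\theta)$ places $\mathtt{PD}(\alpha,\theta)$ masses at independent uniform locations. For $\vartheta\ge0$, let $\Lambda'_{\vartheta,r}$ be the law of a $\pdrm(\alpha,\vartheta)$ measure scaled by an independent $\Gam(\vartheta,r)$ variable. These laws form a convolution semigroup in $\vartheta$, by \cite[Proposition 21]{PY}.

Given $\pi=\sum_ib_i\delta_{\ell_i}$ and $r=1/(2y)$, take independent $N_i\sim\mathtt{Poisson}(rb_i)$, and let $k$ be the number of indices with $N_i\ge1$. Given these, take independent $c_i\sim\Gam(N_i-\alpha,r)$ for these indices, and $\pi_*\sim\Lambda'_{\theta+k\alpha,r}$. Form
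\begin{equation}\label{eq:sssp}
\pi'=\pi_*+\sum_{i\colon N_i\ge1}c_i\delta_{\ell_i'},
\end{equation}
where independently $\ell_i'=\ell_i$ with probability $\chi(r\sqrt{b_ic_i})$, and otherwise $\ell_i'$ is a new uniform location. Here
\[
\chi(v):=I_{1+\alpha}(2v)\Big/\sum_{n\ge1}\frac{v^{2n-1-\alpha}}{n!\,\Gamma(n-\alpha)}
\]
is the ratio of the $\besq(-2\alpha)$ transition density to the density of $c_i$ on $\{N_i\ge1\}$.\footnote{The denominator equals $I_{-1-\alpha}(2v)+\alpha v^{-1-\alpha}/\Gamma(1-\alpha)$. In the arXiv version of \cite{FPRW23}, the second term is printed with $2v$ in place of $v$.}

For $\theta\ge0$, the law of \eqref{eq:sssp} is the transition kernel $\sK^\theta_y(\pi,\cdot)$ of the self-similar superprocess $\sssp(\alpha,\theta)$ of \cite{FVAT}; we have merged its $k+1$ Poisson--Dirichlet components into $\pi_*$. In this process, the mass at any fixed location is a $\besq(-2\alpha)$ absorbed at $0$.

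For $-\alpha<\theta<0$, the process $\sssp(\alpha,\theta)$ is defined in stages \cite{SW2}. The largest atom runs as a $\besq(-2\alpha)$ at a fixed location, and the remainder runs as an independent $\sssp(\alpha,\theta+\alpha)$. When that atom vanishes, a new stage begins. After all stages, the process is $0$. We again write $\sK_y^\theta$ for its kernels.

For all $\theta>-\alpha$, $\sssp(\alpha,\theta)$ is a path-continuous Hunt process with $\besq(2\theta)$ total mass. Its de-Poissonization, defined as in \eqref{eq:dP}, is the Markov process $\mathrm{FV}(\alpha,\theta)$. In this setting we use \eqref{eq:q} with $\nu=\theta-1$ if $\theta>0$ and $\nu=1-\theta$ if $\theta\le0$.

On the event $\{k\ge1\}$, formula \eqref{eq:sssp} makes sense for all $\theta>-\alpha$. Let $\sS^\theta_y(\pi,\cdot):=\bP(\pi'\in\cdot\,,\,k\ge1)$. For an atom $b\delta_\ell$ of $\pi$, take independent $\mathbf f\sim\besq_b(-2\alpha)$ and $\pi''\sim\sK_y^{\theta+\alpha}(\pi-b\delta_\ell,\cdot)$, and let $\sR_y^\ell(\pi,\cdot):=\bP(\mathbf f(y)\delta_\ell+\pi''\in\cdot\,,\,\mathbf f(y)>0)$. The choice of $\chi$ and the identity $\theta+k\alpha=(\theta+\alpha)+(k-1)\alpha$ show that
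\begin{equation}\label{eq:palm}
\sR_y^\ell(\pi,\cdot)\ \text{ is the restriction of }\ \sS^\theta_y(\pi,\cdot)\ \text{ to }\ \{\pi'\colon\pi'\{\ell\}>0\}.
\end{equation}

\section{Time reversal, and the proof of Theorem \ref{thm:rev}.}\label{sec:rev}

\subsection{The reversible interval partition evolutions.}

\begin{proof}[Proof of Theorem \ref{thm:rev}(i)]
If $\theta_1=\theta_2=0$, then $\Pi$ is a point mass and there is nothing to prove. Let $\theta_1=\theta_2=\alpha$. Any given seating of the first $N$ customers at $k$ ordered tables of sizes $\tau_1,\ldots,\tau_k$ has probability $\alpha^{k-1}\prod_i(1-\alpha)_{\tau_i-1}/(1+\alpha)_{N-1}$, which depends only on $\tau$. So given $C(N)$, the composition $C(n)$ is that of $n$ customers sampled without replacement. Letting $N\to\infty$ gives $M_n(\sigma)\Pi_\sigma(d\gamma)=p_\sigma(\gamma)\Pi(d\gamma)$. Hence
\[
\Pi(d\gamma)K_n(\gamma,d\gamma')=\sum_{|\sigma|=n}M_n(\sigma)\Pi_\sigma(d\gamma)\Pi_\sigma(d\gamma')
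\]
is symmetric for every $n$, and so $P_u$ is reversible.

Conversely, suppose that $\theta_1+\theta_2>0$ and that all $P_u$ are reversible. The argument in the proof of Theorem \ref{thm:dP} also gives $\bP(L_u\ge3)=O(e^{-\lambda_3u})$. Therefore $(P_u-\bP(L_u=1)K_1)/\bP(L_u\ge2)\to K_2$ as $u\to\infty$, and $K_2$ is reversible. Let $\varphi(\gamma):=p_{(2)}(\gamma)=\sum_{U\in\gamma}|U|^2$ and $\bar\varphi:=\Pi(\varphi)=M_2((2))\in(0,1)$. By \eqref{eq:mix},
\[
K_2(\gamma,\cdot)-\Pi=\frac{\varphi(\gamma)-\bar\varphi}{1-\bar\varphi}\,(\Pi_{(2)}-\Pi).
\]
Since $\varphi$ is not $\Pi$-a.s.\ constant, symmetry forces $\Pi_{(2)}-\Pi$ to be a multiple of $(\varphi-\bar\varphi)\Pi$.

Let $E$ be the event that customers $1$ and $2$ share a table, let $\gamma=\lim C(n)/n$, and let $\mathbf x$ be its ranked masses. We have shown that $\bP(E\mid\gamma)=\bar\varphi\,d\Pi_{(2)}/d\Pi$ is a function of $\mathbf x$. By (C1), it equals $\varphi$. So for every event $O$ determined by $\gamma$,
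\begin{equation}\label{eq:indep}
\bE[(\mathbf 1_E-\varphi)\mathbf 1_O\mid\mathbf x]=0\quad\text{a.s.}
\end{equation}
Given $\mathbf x$, the tables are created in size-biased order, and given also this order, $E$ has probability equal to the mass of the first table. The positions of the tables are chosen independently, by (C2).

Fix distinct positive $v_1,\ldots,v_k$ with sum $1$. Let $O$ be the event that the $k$ largest blocks, read from left to right, have the same relative order of sizes as $v_1,\ldots,v_k$. By (C1), we may let $\mathbf x$ tend in $\ell^1$ to the ranked version of $v$ through points where \eqref{eq:indep} holds. The conditional probability that the $k$ largest blocks are the first $k$ tables tends to $1$. In the limit,
\begin{equation}\label{eq:perm}
\sum_{s}\mathrm{sb}_v(s)\,\omega(s)\,\big(v_{s(1)}-\varphi(v)\big)=0 .
\end{equation}
Here the permutation $s$ lists the positions $1,\ldots,k$ in order of creation, $\mathrm{sb}_v(s)>0$ is its size-biased probability, $\omega(s)$ is the product of the $k-1$ weights $\theta_1,\theta_2,\alpha$ used in the insertions, and $\varphi(v)=\sum_iv_i^2$. The same sum with $\omega\equiv1$ also vanishes.

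For $k=2$, \eqref{eq:perm} reads $(\theta_2-\theta_1)v_1v_2(v_1-v_2)=0$. So $\theta_1=\theta_2>0$. For $k=3$, we then have $\omega(s)=\theta_1\alpha$ if $s(3)=2$ and $\omega(s)=\theta_1^2$ otherwise. Hence
\[
\theta_1(\alpha-\theta_1)\sum_{s\colon s(3)=2}\mathrm{sb}_v(s)\big(v_{s(1)}-\varphi(v)\big)=0.
\]
For $v=(\frac16,\frac12,\frac13)$ we have $\varphi(v)=\frac7{18}$, so both terms of the sum are negative. Thus $\theta_1=\alpha$.
\end{proof}

\subsection{The kernels of $\sssp(\alpha,\theta)$ for $\theta>-\alpha$.}
The construction for $\theta<0$ singles out the largest atom. The next lemma, proved in the appendix, shows that any surviving atom can play this role.

\begin{lemma}\label{lem:atom}
Let $-\alpha<\theta<0$, and let $\pi$ have an atom at $\ell$. Then the restriction of $\sK_y^\theta(\pi,\cdot)$ to $\{\pi'\colon\pi'\{\ell\}>0\}$ is $\sR_y^\ell(\pi,\cdot)$.
\end{lemma}

\begin{proposition}\label{prop:sssp}
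Let $\theta>-\alpha$, and let $\pi$ have mass $x>0$. On the set of non-zero measures,
\[
\sK_y^\theta(\pi,\cdot)=\sS_y^\theta(\pi,\cdot)+\eta\otimes\pdrm(\alpha,\theta),\qquad\eta(dz):=q_y(x,z)\Big(1-\sum_{n\ge1}\frac{h_n(w)}{I_\nu(2w)}\Big)dz,
\]
where $w=\sqrt{xz}/2y$ and $\eta$ is a signed measure.
\end{proposition}

\begin{proof}
For $\theta\ge0$, the second term is the contribution of $\{k=0\}$ to \eqref{eq:sssp}, by \eqref{eq:PG}. Let $\theta<0$. We compare $\sK:=\sK_y^\theta(\pi,\cdot)$ and $\sS:=\sS_y^\theta(\pi,\cdot)$ on non-zero measures in three steps.

\emph{Old atoms.} Let $A$ be the set of measures that share an atom location with $\pi$. By Lemma \ref{lem:atom} and \eqref{eq:palm}, $\sK=\sS$ on $A$.

\emph{Ranked masses.} Consider a killed evolution with $(\theta_1,\theta_2)=(\theta+\alpha,0)$, starting from a partition $\beta$ with the same masses as $\pi$. By \eqref{eq:twopar} and the convolution property, the pooled ranked masses on the two sides of its middle block have the same transition kernels as the ranked masses of $\sssp(\alpha,\theta+\alpha)$. By induction on the stages, the ranked masses of $\beta^y$ are distributed as under $\sK_y^\theta(\pi,\cdot)$. Likewise, $\sum_{\sigma\ne\emptyset}f_\sigma^r(\beta)\Xi_{\sigma,r}$ and $\sS$ have the same image under ranking, since the gaps in Definition \ref{def:K} have total parameter $\theta_1+\theta_2+(k-1)\alpha=\theta+k\alpha$. By Theorem \ref{thm:kernel} and \eqref{eq:PG}, the image of $\sK-\sS$ under ranking is $\eta\otimes\mathtt{PD}(\alpha,\theta)$.

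\emph{New locations.} In \eqref{eq:sssp}, the masses and the decisions to retain locations are generated without reference to the locations, and all new locations are independent and uniform. The same is true after any finite number of stages, since ties for the largest atom a.s.\ occur only at time $0$. So on the complement of $A$, both $\sK$ and $\sS$ are obtained from their ranked images by attaching independent uniform locations. As $\sK-\sS$ vanishes on $A$, it equals $\eta\otimes\pdrm(\alpha,\theta)$.
\end{proof}

\subsection{Reversibility of $\mathrm{FV}(\alpha,\theta)$.}

\begin{proof}[Proof of Theorem \ref{thm:rev}(ii)]
Write $\sP=\pdrm(\alpha,\theta)$.

\emph{Step 1: separating mass and shape.} Define a Markov kernel $\sL_{n,w}$ on atomic probability measures as follows. Sample $n$ points from $\bar\pi$. Suppose they hit $k$ atoms, of masses $\bar b_1,\ldots,\bar b_k$, with multiplicities $n_1,\ldots,n_k$. Draw
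\[
(\bar c_1,\ldots,\bar c_k,\bar c_0)\sim\mathtt{Dirichlet}(n_1-\alpha,\ldots,n_k-\alpha,\theta+k\alpha).
\]
Give the $i$th atom the mass $\bar c_i$, keep its location with probability $\chi(w\sqrt{\bar b_i\bar c_i})$, and otherwise move it to a new uniform location. Finally, add $\bar c_0$ times an independent $\pdrm(\alpha,\theta+k\alpha)$ measure.

Given $\sum_iN_i=n\ge1$, the measure \eqref{eq:sssp} has $\Gam(n+\theta,r)$ mass. Given also that this mass is $z$, its normalisation has law $\sL_{n,r\sqrt{xz}}(\bar\pi,\cdot)$. By Proposition \ref{prop:sssp} and \eqref{eq:PG}, the joint law of mass and normalisation under $\sK^\theta_y(x\bar\pi,\cdot)$ is, on $\{z>0\}$,
\begin{equation}\label{eq:polar}
r(z/x)^{(\theta-1)/2}e^{-r(x+z)}dz\ \sV_{r\sqrt{xz}}(\bar\pi,\cdot),\qquad\sV_w:=I_\nu(2w)\sP+\sum_{n\ge1}h_n(w)(\sL_{n,w}-\sP).
\end{equation}
Since $\chi$ is continuous, $w\mapsto\sV_w(\bar\pi,\cdot)$ is continuous in total variation. As \eqref{eq:polar} is a positive measure, $\sV_w/I_\nu(2w)$ is therefore a Markov kernel for every $w>0$.

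\emph{Step 2: each $\sV_w$ is self-adjoint on $L^2(\sP)$.} Let $\bar\pi\sim\sP$. Suppose first that all $k$ locations are kept in Step 1. By \cite[Corollary 20]{Pitman96}, the output $\bar\pi'$ is then a draw from the conditional law of $\bar\pi$ given the sample. So $\bar\pi$ and $\bar\pi'$ are conditionally independent and identically distributed, and the pair is exchangeable. This pair consists of two mass sequences and a matching between $k$ atoms of each. Given these, matched atoms share a location, and all distinct locations are independent and uniform. The pair under $\sL_{n,w}$ has the same description, except that each match between masses $\bar b$ and $\bar c$ is first deleted with probability $1-\chi(w\sqrt{\bar b\bar c})$. This rule is symmetric in the two sequences. So $\sL_{n,w}$, and hence $\sV_w$, is self-adjoint.

\emph{Step 3: the operators $\sV_w$ commute.} Let $f,g$ be bounded and measurable. By \eqref{eq:polar}, the identity $\sK_y^\theta\sK_y^\theta=\sK_{2y}^\theta$ gives
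\[
\int_0^\infty e^{-2rv}\big\langle f,\sV_{r\sqrt{xv}}\sV_{r\sqrt{vz}}\,g\big\rangle\,dv=\frac{e^{r(x+z)/2}}{2r}\big\langle f,\sV_{r\sqrt{xz}/2}\,g\big\rangle .
\]
The zero measure does not contribute at the intermediate time, because it is absorbing for $\theta\le0$ and has probability zero for $\theta>0$. For given $r$ and $x$ the identity holds for almost all $z$, and then for all $z>0$ by continuity. Here dominated convergence applies because $\|\sV_w\|\le I_\nu(2w)$ and $\nu>-1$.

The right-hand side is symmetric in $f$ and $g$. Given $w,w'>0$, choose $x=(w/r)^2$ and $z=(w'/r)^2$. Then Step 2 yields
\[
\int_0^\infty e^{-2rv}\big\langle f,(\sV_{w\sqrt v}\sV_{w'\sqrt v}-\sV_{w'\sqrt v}\sV_{w\sqrt v})g\big\rangle\,dv=0\qquad\text{for all }r>0.
\]
By uniqueness of Laplace transforms and continuity, the integrand vanishes. At $v=1$, this gives $\sV_w\sV_{w'}=\sV_{w'}\sV_w$.

\emph{Step 4: the time-change.} Let $(\pi_y)$ be an $\sssp(\alpha,\theta)$ with $\pi_0\sim\sP$ and mass process $Z$. For bounded continuous $f,g$, let
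\[
\Delta(y):=\big(f(\pi_0)g(\bar\pi_y)-g(\pi_0)f(\bar\pi_y)\big)\mathbf 1\{Z_y>0\}.
\]
Condition on the values of $Z$ at finitely many times, including $y$, with $Z_y>0$. By \eqref{eq:polar}, $\pi_0$ still has law $\sP$, and the transition from $\pi_0$ to $\bar\pi_y$ is a product of kernels $\sV_w/I_\nu(2w)$. This product is self-adjoint by Steps 2 and 3. A monotone class argument gives $\bE[H\Delta(y)]=0$ for every bounded function $H$ of the path of $Z$.

The time $\rho(u)$ is a function of this path. Put $\rho_n:=2^{-n}\lceil2^n\rho(u)\rceil$. Taking $H=\mathbf 1\{\rho_n=y\}$ and summing over $y\in2^{-n}\mathbb N$ gives $\bE[\Delta(\rho_n)]=0$. Since $Z_{\rho(u)}>0$ and paths are continuous, $\bE[\Delta(\rho(u))]=0$. So $(\pi_0,\bar\pi_{\rho(u)})$ is exchangeable for every $u>0$, which is the reversibility of the Markov process $\mathrm{FV}(\alpha,\theta)$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:bessel} and \ref{lem:atom}.}

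\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Let $S:=\sum_{n\ge2}h_n$ and $I(w):=I_\nu(2w)>0$, so that $\varepsilon=S/I$. Let $\mathcal B:=(w\frac d{dw})^2-(\theta-1)^2$. Bessel's equation reads $\mathcal BI=4w^2I$. For $n\ge2$,
\[
\mathcal Bh_n=4n(n+\theta-1)h_n=4w^2h_{n-1},
\]
so $\mathcal BS=4w^2(S+h_1)$. Since $\theta>-1$, the function $V:=w(IS'-SI')$ satisfies $wV'=4w^2h_1I>0$. Also, $V(w)=O(w^{\theta+3+\nu})\to0$ as $w\downarrow0$. Hence $V>0$, and $\varepsilon'=V/(wI^2)>0$.

We have $\varepsilon(0+)=0$ because $\theta+3-\nu\in\{4,2+2\theta\}$ is positive. Finally, $S(w)$ differs from $I_{\theta-1}(2w)$ by two power terms, and $I_\mu(x)\sim e^x/\sqrt{2\pi x}$ as $x\to\infty$ for every real $\mu$. So $\varepsilon(w)\to1$ as $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:atom}]
Let $b=\pi\{\ell\}$. We compare two processes. The first is an $\sssp(\alpha,\theta)$ starting from $\pi$. The second is the sum of an atom at $\ell$ with $\besq_b(-2\alpha)$ mass and an independent $\sssp(\alpha,\theta+\alpha)$ starting from $\pi-b\delta_\ell$. In both, the mass at $\ell$ is continuous and absorbed at $0$. When killed at that absorption time, they are Markov processes. Their kernels over time $h$ are $\sK^\theta_h$ restricted to measures with an atom at $\ell$, and $\sR_h^\ell$, respectively.

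Let $\lambda$ be a state with an atom at $\ell$, and let $\ell_*$ be the location of its largest atom, as chosen in the construction. Under $\sK^\theta_h(\lambda,\cdot)$, an atom is present at $\ell_*$ a.s.\ exactly when the first stage has not ended. So the restriction of $\sK_h^\theta(\lambda,\cdot)$ to this event is $\sR_h^{\ell_*}(\lambda,\cdot)$. Applying \eqref{eq:palm} at $\ell_*$ and at $\ell$, we see that $\sK^\theta_h(\lambda,\cdot)$ and $\sR_h^\ell(\lambda,\cdot)$ both agree with $\sS^\theta_h(\lambda,\cdot)$ on measures with atoms at both locations.

Take $h=y/N$. Let $E_N$ be the event that there is an atom at $\ell$ at time $y$ and that, for each $j<N$, the largest atom at time $jh$ is still present at time $(j+1)h$. By the Markov property, the two processes have the same sub-probability law at time $y$ on $E_N$.

In either process, the largest atom at time $jh$ goes on to evolve as a $\besq(-2\alpha)$, and its mass at time $jh$ is at least the mass at $\ell$. Let $m$ be the minimum of the mass at $\ell$ over $[0,y]$. For every $\delta>0$, the probability that there is an atom at $\ell$ at time $y$ but $E_N$ fails is at most
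\[
\bP(0<m<\delta)+N\,\bP\big(\besq_\delta(-2\alpha)\text{ is absorbed by time }y/N\big).
\]
This absorption time is distributed as $\delta/(2G)$ with $G\sim\Gam(1+\alpha,1)$, by \cite{GY}. So the second term tends to $0$ as $N\to\infty$. Letting $N\to\infty$ and then $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW}
E.~A\"id\'ekon, Q.~Shi, and C.~Wang.
Marked stable L\'evy processes in Brownian local time.
arXiv:2512.05466, 2025.

\bibitem{EG1}
S.~N. Ethier and R.~C. Griffiths.
The transition function of a Fleming--Viot process.
\emph{Ann. Probab.}, 21(3):1571--1590, 1993.

\bibitem{EG2}
S.~N. Ethier and R.~C. Griffiths.
The transition function of a measure-valued branching diffusion with immigration.
In \emph{Stochastic Processes: A Festschrift in Honour of Gopinath Kallianpur}. Springer, 1993.

\bibitem{FS26}
S.~Feng and W.~Sun.
Dynamical models for the two-parameter Poisson--Dirichlet distribution and the Pitman--Yor process.
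arXiv:2606.08925, 2026.

\bibitem{FRL}
V.~F\'eray and K.~Rivera-Lopez.
Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions.
arXiv:2512.20338, 2025.

\bibitem{FPRW23}
N.~Forman, S.~Pal, D.~Rizzolo, and M.~Winkel.
Ranked masses in two-parameter Fleming--Viot diffusions.
\emph{Trans. Amer. Math. Soc.}, 376(2):1089--1111, 2023. Numbering follows arXiv:2101.09307.

\bibitem{FVAT}
N.~Forman, D.~Rizzolo, Q.~Shi, and M.~Winkel.
A two-parameter family of measure-valued diffusions with Poisson--Dirichlet stationary distributions.
\emph{Ann. Appl. Probab.}, 32, 2022. arXiv:2007.05250.

\bibitem{IPPAT}
N.~Forman, D.~Rizzolo, Q.~Shi, and M.~Winkel.
Diffusions on a space of interval partitions: the two-parameter model.
\emph{Electron. J. Probab.}, 28:no.~61, 1--46, 2023.

\bibitem{Fulman}
J.~Fulman.
Commutation relations and Markov chains.
\emph{Probab. Theory Related Fields}, 144:99--136, 2009.

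\bibitem{Gnedin}
A.~Gnedin.
The representation of composition structures.
\emph{Ann. Probab.}, 25(3):1437--1450, 1997.

\bibitem{GP}
A.~Gnedin and J.~Pitman.
Regenerative composition structures.
\emph{Ann. Probab.}, 33(2):445--479, 2005.

\bibitem{GY}
A.~G\"oing-Jaeschke and M.~Yor.
A survey and some generalizations of Bessel processes.
\emph{Bernoulli}, 9(2):313--349, 2003.

\bibitem{GRSZ}
R.~C. Griffiths, M.~Ruggiero, D.~Span\`o, and Y.~Zhou.
Dual process in the two-parameter Poisson--Dirichlet diffusion.
\emph{Stochastic Process. Appl.}, 179:104500, 2025.

\bibitem{KR}
T.~G. Kurtz and E.~R. Rodrigues.
Poisson representations of branching Markov and measure-valued branching processes.
\emph{Ann. Probab.}, 39(3):939--984, 2011.

\bibitem{Petrov}
L.~A. Petrov.
A two-parameter family of infinite-dimensional diffusions on the Kingman simplex.
\emph{Funct. Anal. Appl.}, 43:279--296, 2009.

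\bibitem{Pitman96}
J.~Pitman.
Some developments of the Blackwell--MacQueen urn scheme.
In \emph{Statistics, Probability and Game Theory}, IMS Lecture Notes Monogr. Ser. 30, pages 245--267, 1996.

\bibitem{CSP}
J.~Pitman.
\emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875. Springer, 2006.

\bibitem{PW}
J.~Pitman and M.~Winkel.
Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions.
\emph{Ann. Probab.}, 37(5):1999--2041, 2009.

\bibitem{PY}
J.~Pitman and M.~Yor.
The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator.
\emph{Ann. Probab.}, 25(2):855--900, 1997.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{RR}
K.~Rivera-Lopez and D.~Rizzolo.
Diffusive limits of two-parameter ordered Chinese Restaurant Process up-down chains.
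arXiv:2011.06577, 2020.

\bibitem{SW1}
Q.~Shi and M.~Winkel.
Two-sided immigration, emigration and symmetry properties of self-similar interval partition evolutions.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 20:665--696, 2023. Numbering follows arXiv:2011.13378 (November 2020).

\bibitem{SW2}
Q.~Shi and M.~Winkel.
Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits.
arXiv:2012.15758.

\bibitem{Zhou}
Y.~Zhou.
Ergodic inequality of a two-parameter infinitely-many-alleles diffusion model.
\emph{J. Appl. Probab.}, 52(1):238--246, 2015.

\end{thebibliography}

\end{document}
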